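# Two keys suffice: a short proof of full abstraction for total reversibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mezzina and Koutavas characterised the liveness (should-testing) preorder of CCS with totally ordered rollback as reverse inclusion of tree refusals. We give a short, self-contained proof. Once a point in a computation is fixed, all that matters about a rollback key is whether it was issued before or after that point. So all keys can be collapsed to two, and parallel composition can then be analysed exactly as in ordinary CCS. This gives a single formula for failing a test, from which both soundness and completeness follow. The characterisation of safety comes with it.

## 1. Known results and what is new

The calculus $\mathrm{CCS_{roll}}$ of Mezzina and Koutavas [1] gives each step a fresh key. A process can use the key to return the whole system to the state before that step. The main result of [1], its Theorem 4, characterises the should-testing preorder by tree refusals. Its Theorem 3 characterises inverse may-testing by traces. These results build on may-testing [2] and on should-testing and tree failures [3]. A related theory for communicating transactions is in [4].

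The only earlier proof I know is that of [1]. All numbering and comparisons refer to its arXiv version; I have not seen the proceedings version or the online report it cites. That development has 49 numbered lemmas. It uses two well-formedness invariants, a normalisation of runs that mix forward and backward steps, typed traces, and a calculus for zipping histories, with key permutations to avoid clashes. For liveness, it proves soundness. For completeness it defines characteristic tests and lists their properties, but does not write out the proof.

We prove both directions of both theorems for the whole calculus, including recursion, restriction, infinite sums, and rollback in systems and in tests. The theorems are those of [1]. The proof is new in two ways.

1. **Keys are identified rather than kept apart.** A non-injective renaming onto two keys preserves everything the model observes (Lemma 3). Typed traces, zipping of histories and clash avoidance are then unnecessary.
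2. **One equivalence gives both directions.** Each test $T$ determines a set $R(T)$ of refusals, and $M$ fails $T$ exactly when $\mathsf{Ref}(M)$ meets $R(T)$ (Lemma 4). Every single refusal forms such a set (Lemma 5).

Two ideas are taken from [1]. Lemma 2 recasts its "oldest reachable state" argument as an equivalence, proved by one induction. The test in Lemma 5 is a streamlined form of its test that retries by rolling back. No result of [1], or of any other paper, is assumed.

## 2. The calculus and the theorem

This section recalls the definitions of [1].

**Syntax.** Names $a$ come in complementary pairs $a,\bar a$. A label $\alpha$ is a name or $\tau$. There are infinitely many keys $k$, and $\gamma$ is a key variable. A tag $l$ is a key or the special symbol $\varepsilon$, which we do not count as a key. Processes and systems are

$$P ::= \textstyle\sum_{i\in I}\alpha_i(\gamma).P_i \;\mid\; P\parallel P \;\mid\; \nu a.P \;\mid\; \mathtt{rec}X(\gamma).P \;\mid\; X \;\mid\; \mathtt{rl}\langle\gamma\rangle \;\mid\; \mathtt{rl}\langle k\rangle ,$$

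$$A ::= \mathbf 0 \;\mid\; A\parallel A \;\mid\; \nu a.A \;\mid\; l{:}P \;\mid\; [\,l{:}P;\,k\,].$$

The set $I$ may be infinite, and the empty sum is also written $\mathbf 0$. We omit unused binders $\gamma$. As usual, bound names may be renamed, and are chosen distinct from each other and from all free names.

Structural equivalence $\equiv$ is the least equivalence that is closed under $\parallel$ and $\nu$ and contains:

- the tag laws $l{:}(P\parallel Q)\equiv l{:}P\parallel l{:}Q$ and $l{:}\nu a.P\equiv\nu a.l{:}P$;
- the commutative monoid laws for $\parallel$ and $\mathbf 0$;
- the scope laws $\nu a.\mathbf 0\equiv\mathbf 0$, $\;\nu a.\nu b.A\equiv\nu b.\nu a.A$, and $(\nu a.A)\parallel B\equiv\nu a.(A\parallel B)$ when $a,\bar a$ are not free in $B$.

A term $[\,l{:}P;k\,]$ is a *memory*. We call $l{:}P$ a *thread* if $P$ is neither a parallel composition nor a restriction. We say that $A$ *contains* $\mathtt{rl}\langle k\rangle$ if $A\equiv l{:}\mathtt{rl}\langle k\rangle\parallel A'$ for some $l$ and $A'$.

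**Forward steps.** A thread $l{:}P$ can *fire* with label $\alpha$ and key $k$, becoming

$$k{:}P'\{k/\gamma\}\parallel[\,l{:}P;\,k\,],$$

in two cases:

- $P$ is a sum with a summand $\alpha(\gamma).P'$;
- $P=\mathtt{rec}X(\gamma).Q$, $\;\alpha=\tau$ and $P'=Q\{P/X\}$.

*Labelled transitions* are generated from firings by the tag laws and the usual CCS rules for $\parallel$ and $\nu$. The two sides of a synchronisation use the same key.

*Forward reductions* fire one thread with label $\tau$, or two adjacent threads with complementary labels and the same key. They are closed under $\parallel$, $\nu$ and $\equiv$.

A *configuration* $C=(D\vdash A)$ pairs a system with its *history* $D$, a finite stack of distinct keys. On configurations, both kinds of forward step require the key to be *fresh*, meaning absent from $D$ and $A$, and push it onto $D$.

**Backward steps.** To *undo* $k$, delete every process tagged $k$ and replace every memory $[\mu;k]$ by $\mu$. This is allowed provided $k$ occurs in no other process or memory. If $A$ contains $\mathtt{rl}\langle k\rangle$ with $k\in D$, then $D\vdash A$ has a *backward reduction*. It pops and undoes the keys of $D$ one at a time, down to and including $k$. We write $\to$ for the union of forward and backward reduction.

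**Testing.** An *initial* system is, up to the tag laws, $\varepsilon{:}P$ with no keys in $P$. We identify it with its configuration with empty history.

A *test* $T$ is an initial system that may also use a special action $\omega$. This action is never restricted and never synchronises, so we ignore transitions labelled $\omega$. A system *contains* $\omega$ if it is equivalent to some $l{:}\omega\parallel A'$. (One may also count sums with a summand $\omega$, as the examples in [1] do. The proof is the same.) A configuration $C$ *can succeed* if $C\to^*C'$ for some $C'$ containing $\omega$.

Throughout, $M$ and $N$ are initial systems without $\omega$. We write

- $M\ \mathsf{may}\ T$ if $M\parallel T$ can succeed;
- $M\ \mathsf{shd}\ T$ if every $C$ with $M\parallel T\to^*C$ can succeed. Otherwise $M$ *fails* $T$.

Then $M\sqsubseteq_{\sf safe}N$ means that $N\ \mathsf{may}\ T$ implies $M\ \mathsf{may}\ T$ for all $T$. Likewise $M\sqsubseteq_{\sf live}N$ means that $M\ \mathsf{shd}\ T$ implies $N\ \mathsf{shd}\ T$ for all $T$.

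**The model.** Let $s,t,v$ range over finite words of names, and let $\lambda$ be the empty word. Complementation extends letter by letter to words and to sets of words. Write $C\overset{s}{\Rightarrow}C'$ for a possibly empty sequence of labelled transitions whose non-$\tau$ labels spell $s$. For $C$ with history $D$, put

$$\begin{aligned}
\mathsf{Tr}(C)&=\{s: C\overset{s}{\Rightarrow}C'\text{ for some }C'\},\\
\mathsf{Roll}(C)&=\{s: C\overset{s}{\Rightarrow}C'\text{ for some }C'\text{ containing some }\mathtt{rl}\langle k\rangle\text{ with }k\in D\}.
\end{aligned}$$

A *tree refusal* is a triple $(t;V;W)$ in which $V$ is a prefix-closed set of words, $W\subseteq V$, and $\lambda\in V\setminus W$. It belongs to $\mathsf{Ref}(M)$ if there is a $C$ with

$$M\overset{t}{\Rightarrow}C\qquad\text{and}\qquad V\cap\mathsf{Roll}(C)=W\cap\mathsf{Tr}(C)=\emptyset .$$

> **Theorem** ([1, Theorems 4 and 3]). For all $M$ and $N$:
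>
> 1. $M\sqsubseteq_{\sf live}N$ if and only if $\mathsf{Ref}(N)\subseteq\mathsf{Ref}(M)$.
> 2. $M\sqsubseteq_{\sf safe}N$ if and only if $\mathsf{Tr}(N)\subseteq\mathsf{Tr}(M)$.

*Keys in traces.* In [1] the letters of a trace are also annotated with their distinct keys, and $V$ and $W$ must be closed under permutations of keys. This gives the same theorem. A permutation-closed set consists of all annotations of its words, so the two disjointness conditions depend only on words. Permuting the keys of a run from $M$ yields any desired annotation of $t$, without changing the words in $\mathsf{Tr}$ and $\mathsf{Roll}$ of its endpoint. Hence an annotated refusal or trace belongs to $M$ exactly when its erasure does.

## 3. The proof

### 3.1 Moves

We first read the rules in the familiar "chemical" way [5]. Distributing tags and moving restrictions outwards turns any system into $\nu\tilde a.(A_1\parallel\dots\parallel A_m)$, where each $A_i$ is a thread or a memory. Call the names $\tilde a$ and their complements *private*.

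No axiom of $\equiv$ changes the multiset of the $A_i$, up to renaming private names. Conversely, the axioms allow any reordering and the removal of unused restrictions. So we may identify a system, up to $\equiv$, with this multiset. Parallel composition is then union, with private names kept apart, and undoing acts on each element separately. Containing $\omega$ or $\mathtt{rl}\langle k\rangle$ just means having such a thread, because these threads mention no private name.

A *move* $A\xrightarrow{\alpha}_kA'$ fires, with key $k$, either

- one thread whose label $\alpha$ is $\tau$ or a non-private name, or
- two threads with complementary labels, in which case $\alpha=\tau$.

**The key of a move need not be fresh.**

**Lemma 1.** Up to $\equiv$, the labelled transitions of a configuration are its moves with a fresh key. Its forward reductions are its $\tau$-moves with a fresh key.

*Proof.* Every generating rule produces a move when its premises are moves. So transitions are moves, and reductions are $\tau$-moves.

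Conversely, take a move with a fresh key. To derive a transition, distribute the tags and apply the CCS rules along the syntax tree, from the firing threads to the root. Two threads synchronise at their lowest common ancestor. If their channel is private, its restriction lies above that node, so it does not block them. To derive a reduction from a $\tau$-move, fire inside the form $\nu\tilde a.(A_1\parallel\dots\parallel A_m)$, with the firing threads placed side by side. ∎

### 3.2 Eliminating backward steps

We treat success and rollback into the past as one kind of event, an *escape*. For $C$ with history $D$, put

$$\mathsf{Esc}(C)=\{s: C\overset{s}{\Rightarrow}C'\text{ for some }C'\text{ containing }\omega\text{ or some }\mathtt{rl}\langle k\rangle\text{ with }k\in D\}.$$

If $\omega$ does not occur in $C$, then $\mathsf{Esc}(C)=\mathsf{Roll}(C)$.

**Lemma 2.**

(a) $M\ \mathsf{may}\ T$ if and only if $M\parallel T\overset{\lambda}{\Rightarrow}C$ for some $C$ containing $\omega$.

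(b) $M$ fails $T$ if and only if $M\parallel T\overset{\lambda}{\Rightarrow}C$ for some $C$ with $\lambda\notin\mathsf{Esc}(C)$.

*Proof.* By Lemma 1, $\overset{\lambda}{\Rightarrow}$ is reachability by forward reductions. Consider a forward run $M\parallel T=C_0,C_1,\dots,C_n$ with keys $k_1,\dots,k_n$. Since $k_j$ is fresh, it occurs in the system of $C_j$ only in the threads and memories created by step $j$. Undoing $k_j$ deletes those threads and restores the fired ones from those memories, so it turns $C_j$ into $C_{j-1}$. Therefore:

> $(*)$ The backward reductions of $C_n$ lead exactly to those $C_{i-1}$, $1\le i\le n$, for which $C_n$ contains $\mathtt{rl}\langle k_i\rangle$.

In particular, every configuration reachable from $M\parallel T$ is the end of a forward run. This proves (a).

For (b), suppose first that some forward run ends in $C_n$ with $\lambda\notin\mathsf{Esc}(C_n)$. Let $S$ be the set of configurations forward reachable from $C_n$. No member of $S$ contains $\omega$, or $\mathtt{rl}\langle k_i\rangle$ with $i\le n$. By $(*)$, applied to extensions of the run, $S$ is also closed under backward reductions. So $C_n$ cannot succeed, and $M$ fails $T$.

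Suppose instead that $\lambda\in\mathsf{Esc}(C_n)$ for every forward run. We show by strong induction on $n$ that $C_n$ can succeed. From $C_n$ we can go forward to a configuration containing either $\omega$ or some $\mathtt{rl}\langle k_i\rangle$ with $i\le n$. In the first case we are done. In the second, $(*)$ takes us to $C_{i-1}$, which can succeed by induction. Hence $M\ \mathsf{shd}\ T$. ∎

### 3.3 Collapsing the keys

Fix two distinct keys, $\mathsf{old}$ and $\mathsf{new}$. Let $p,q$ range over systems. Write $p\overset{s}{\Rightarrow}_cp'$ for a possibly empty sequence of moves, **all with the same key** $c$, whose non-$\tau$ labels spell $s$. Put

$$\begin{aligned}
\mathsf{tr}(p)&=\{s: p\overset{s}{\Rightarrow}_{\sf new}p'\text{ for some }p'\},\\
\mathsf{esc}(p)&=\{s: p\overset{s}{\Rightarrow}_{\sf new}p'\text{ for some }p'\text{ containing }\omega\text{ or }\mathtt{rl}\langle\mathsf{old}\rangle\}.
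\end{aligned}$$

For a configuration $C$, let $C^\circ$ be its system with every key replaced by $\mathsf{old}$.

**Lemma 3.** Let $E$ be an initial system, possibly using $\omega$.

(a) $E\overset{t}{\Rightarrow}_{\sf old}p$ if and only if $p=C^\circ$ for some $C$ with $E\overset{t}{\Rightarrow}C$.

(b) For every such $C$, $\;\mathsf{Tr}(C)=\mathsf{tr}(C^\circ)$ and $\mathsf{Esc}(C)=\mathsf{esc}(C^\circ)$.

*Proof.* Let $f$ be any function from keys to keys, not necessarily injective, and extend it to terms. Firing copies keys but never inspects them, and $f(P\{k/\gamma\})=f(P)\{f(k)/\gamma\}$. Firing corresponding threads in $A$ and $f(A)$ therefore gives, for every key $k$,

$$f(A)\xrightarrow{\alpha}_{f(k)}p\iff p=f(A')\text{ for some move }A\xrightarrow{\alpha}_kA'. \tag{1}$$

Now take a configuration $D\vdash A$, and suppose $f$ has the constant value $c$ outside $D$. Every key used in a run from $D\vdash A$ lies outside $D$, and a fresh key is always available. So Lemma 1 and (1), applied step by step, give

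$$f(A)\overset{s}{\Rightarrow}_cp\iff p=f(A')\text{ for some run }(D\vdash A)\overset{s}{\Rightarrow}(D'\vdash A'). \tag{2}$$

For (a), apply (2) to $E$, with $f$ constantly $\mathsf{old}$. Here $f(E)=E$, because $E$ has no keys.

For (b), apply (2) to $C=(D\vdash A)$, with $f$ equal to $\mathsf{old}$ on $D$ and to $\mathsf{new}$ elsewhere. Every key of $A$ was introduced by a step and so lies in $D$. Thus $f(A)=C^\circ$. Moreover, $f(A')$ contains $\mathtt{rl}\langle\mathsf{old}\rangle$ exactly when $A'$ contains some $\mathtt{rl}\langle k\rangle$ with $k\in D$, and it contains $\omega$ exactly when $A'$ does. ∎

Moves involve no histories and no freshness conditions, so they compose as in ordinary CCS. A $\tau$-move of $p\parallel q$ is a $\tau$-move of one side, or a pair of complementary moves of the two sides. Projecting a run onto the two sides, and conversely interleaving two runs, gives for each key $c$

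$$p\parallel q\overset{\lambda}{\Rightarrow}_cA\iff A=p'\parallel q'\text{ with }p\overset{s}{\Rightarrow}_cp'\text{ and }q\overset{\bar s}{\Rightarrow}_cq'\text{ for some }s,p',q'. \tag{3}$$

### 3.4 Tests as sets of refusals

For a test $T$, define

$$R(T)=\Big\{\big(t;\ \overline{\mathsf{tr}(q)};\ \overline{\mathsf{esc}(q)}\big)\ :\ T\overset{\bar t}{\Rightarrow}_{\sf old}q,\ \ \lambda\notin\mathsf{esc}(q)\Big\}.$$

These triples are tree refusals, since $\mathsf{tr}(q)$ is prefix-closed, contains $\lambda$, and includes $\mathsf{esc}(q)$.

**Lemma 4.** $M$ fails $T$ if and only if $\mathsf{Ref}(M)\cap R(T)\neq\emptyset$.

*Proof.* Use Lemma 2(b), then Lemma 3 for $M\parallel T$, then (3) with $c=\mathsf{old}$. We find that $M$ fails $T$ if and only if there are $t,p,q$ with

$$M\overset{t}{\Rightarrow}_{\sf old}p,\qquad T\overset{\bar t}{\Rightarrow}_{\sf old}q,\qquad \lambda\notin\mathsf{esc}(p\parallel q).$$

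A parallel composition contains $\omega$ or $\mathtt{rl}\langle\mathsf{old}\rangle$ exactly when one of its sides does. So by (3) with $c=\mathsf{new}$, the last condition is equivalent to

$$\overline{\mathsf{tr}(q)}\cap\mathsf{esc}(p)=\overline{\mathsf{esc}(q)}\cap\mathsf{tr}(p)=\emptyset. \tag{4}$$

Since $\lambda\in\mathsf{tr}(p)$, condition (4) forces $\lambda\notin\mathsf{esc}(q)$.

By Lemma 3 for $M$, which has no $\omega$, the pairs $(\mathsf{tr}(p),\mathsf{esc}(p))$ with $M\overset{t}{\Rightarrow}_{\sf old}p$ are exactly the pairs $(\mathsf{Tr}(C),\mathsf{Roll}(C))$ with $M\overset{t}{\Rightarrow}C$. So, given $t$ and $q$, some such $p$ satisfies (4) precisely when $(t;\overline{\mathsf{tr}(q)};\overline{\mathsf{esc}(q)})\in\mathsf{Ref}(M)$. ∎

**Lemma 5.** For every tree refusal $r=(t;V;W)$ there is a test $T_r$ with $R(T_r)=\{r\}$.

*Proof.* For $v=a_1\cdots a_m$, write $\bar v.P$ for $\bar a_1.\cdots.\bar a_m.P$. Let $e_v=\omega$ if $v\in W$, and $e_v=\mathbf 0$ otherwise. Define

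$$Q_\lambda=\sum_{v\in V}\tau(\gamma).\big(\mathtt{rl}\langle\gamma\rangle\parallel\bar v.e_v\big),\qquad Q_{as}=\tau.\omega+\bar a.Q_s,\qquad T_r=\varepsilon{:}Q_t .$$

We omit tags and memories, which do not affect what can fire. A system $q$ reached from $T_r$ by $\mathsf{old}$-moves is one of the following:

- $Q_s$ for a nonempty suffix $s$ of $t$, or $\omega$. Then $\omega$ is at most one $\tau$-move away, so $\lambda\in\mathsf{esc}(q)$.
- A system reached after $Q_\lambda$ has fired. It contains $\mathtt{rl}\langle\mathsf{old}\rangle$, which no move removes, so again $\lambda\in\mathsf{esc}(q)$.
- $Q_\lambda$ itself. It is reached along $\bar t$ and along no other word.

So only $Q_\lambda$ can contribute to $R(T_r)$. Its $\mathsf{new}$-moves are $\tau$-moves to the systems $\mathtt{rl}\langle\mathsf{new}\rangle\parallel\bar v.e_v$ with $v\in V$. Since $V$ is prefix-closed and contains $\lambda$, we get $\mathsf{tr}(Q_\lambda)=\overline V$. Since $\mathtt{rl}\langle\mathsf{new}\rangle$ is not an escape and $W\subseteq V$, we get $\mathsf{esc}(Q_\lambda)=\overline W$. Finally $\lambda\notin W$, so $R(T_r)=\{(t;V;W)\}$. ∎

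### 3.5 Proof of the theorem

**Liveness.** By definition, $M\sqsubseteq_{\sf live}N$ says that every test failed by $N$ is failed by $M$. By Lemma 4, it says that every set $R(T)$ that meets $\mathsf{Ref}(N)$ also meets $\mathsf{Ref}(M)$. This holds if $\mathsf{Ref}(N)\subseteq\mathsf{Ref}(M)$. Conversely, it implies that inclusion, by taking $T=T_r$ for each $r\in\mathsf{Ref}(N)$.

**Safety.** By Lemma 2(a), Lemma 3(a) and (3), $M\ \mathsf{may}\ T$ holds if and only if $\mathsf{Tr}(M)$ meets

$$S(T)=\{t: T\overset{\bar t}{\Rightarrow}_{\sf old}q\text{ for some }q\text{ containing }\omega\}.$$

So $\mathsf{Tr}(N)\subseteq\mathsf{Tr}(M)$ implies $M\sqsubseteq_{\sf safe}N$. The converse follows because $S(\varepsilon{:}\bar t.\omega)=\{t\}$ for every word $t$. ∎

## 4. Comparison with the original proof

Lemma 1 is the routine agreement of reductions with transitions, which [1] also needs (its Theorem 2). The savings come after it.

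| Machinery in [1] | Here |
|---|---|
| Two well-formedness invariants and their preservation (Definitions 2 and 16; Lemmas 21, 30, 31) | Not needed. We work with the forward run that produced a configuration. |
| Normalising mixed runs and constructing an oldest reachable state (Lemmas 3 and 22–29) | Observation $(*)$ and one induction (Lemma 2). |
| Typed traces, zipping of histories, weakening, and permutations to avoid key clashes (Definition 6; Figure 8; Propositions 1 and 2; Lemmas 36–47) | The collapse to two keys (Lemma 3), followed by the ordinary CCS fact (3). |
| A soundness proof with repeated zipping and unzipping (Theorem 7), and seven properties of characteristic tests for completeness (Lemma 48) | One equivalence (Lemma 4) and the computation $R(T_r)=\{r\}$, which does not involve the system under test. |

Fresh keys are needed to *execute* a rollback, because they identify the state to return to. After Lemma 2 no rollback is executed. We only ask whether one is available that returns to before a fixed point of the run, and two keys are enough to record that.
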